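# Dixmier–Douady theory without Fell's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all separable continuous fields of AF algebras over a finite-dimensional compact metrisable space, assuming neither local triviality nor Fell's condition. Real structures, gradings and finite symmetry groups are allowed. The invariant is a principal bundle whose structure group is replaced by the topological category of finite-dimensional C\*-algebras, and we determine its range. In particular, all separable C\*-algebras with finite-dimensional Hausdorff spectrum are classified up to Morita equivalence. In dimension at most three their invariant reduces to a multiplicity sheaf $\mathcal M$ and a class in $\mathrm{Ext}^3(\mathcal M,\mathcal M)$, which extends the Dixmier–Douady class.

## Introduction

A separable C\*-algebra with Hausdorff spectrum $Y$ is the section algebra of a continuous field of elementary C\*-algebras. Dixmier and Douady [DD] classified those fields which satisfy Fell's condition [F], that is, which have rank-one projections locally. Their Morita classes form the group $H^3(Y,\mathbb Z)$. This theorem has been extended to Real graded bundles over groupoids by Moutuou [M], to non-Hausdorff spectra by an Huef, Kumjian and Sims [HKS], and to strongly self-absorbing fibres by Dadarlat and Pennig [DP]. Each extension retains a form of Fell's condition. Yet that condition already fails for the algebra of functions $[0,1]\to M_2(\mathbb C)$ which are scalar at $0$.

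Less is known without it. Dupré [Du] studied fields with finitely many types of finite-dimensional fibre by homotopy-theoretic methods. Dadarlat, Elliott and Niu [DEN] classified unital fields of AF algebras over an interval by their ordered $K_0$-sheaves. Related one-dimensional results appear in [CES], [ABP] and [C]. Over bases of any finite dimension, Dadarlat [D] treated fields of Kirchberg algebras by means of $KK$-theory. Fields of elementary algebras, however, carry unstable information that $K$-theory does not see (Section 8).

Our starting point is the classifying morphism of [M], whose fibre at $x$ is the space of isomorphisms from the compact operators $\mathbb K$ onto $A_x$. Without Fell's condition such isomorphisms need not extend to neighbouring fibres. Embeddings of finite-dimensional algebras always do. We therefore use the spaces $\mathrm{Emb}(F,A_x)$ for all finite-dimensional $F$ at once. They form a principal bundle $P_A$ for the topological category $\mathcal F$ of finite-dimensional algebras and embeddings, whose morphism spaces are finite unions of compact homogeneous manifolds. For $X$ compact, metrisable and finite-dimensional, our main result (Theorem 5.1) gives a bijection

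$$
\frac{\{\text{separable continuous fields of AF algebras over }X\}}{\text{isomorphism}}\ \cong\ \frac{\{\text{separable principal }\mathcal F\text{-bundles over }X\}}{\text{homotopy equivalence}} .
$$

It also computes the homotopy type of every space of embeddings between such fields. Over a point we recover Elliott's theorem [E], and for locally trivial fields with fibre $\mathbb K$ we recover that of Dixmier and Douady.

In low dimensions the invariant becomes algebraic. Over any one-dimensional base it is the ordered $K_0$-sheaf, provided the fibres are stable (Theorem 6.1). For $\dim Y\le3$ we obtain (Theorem 7.1)

$$
\frac{\{\text{separable C*-algebras with Hausdorff spectrum }Y\}}{\text{Morita equivalence over }Y}\ \cong\ \coprod_{\mathcal M}\ \mathrm{Ext}^3(\mathcal M,\mathcal M),
$$

where $\mathcal M$ runs through the isomorphism classes of multiplicity sheaves. The classical Brauer group is the term $\mathcal M=\mathbb Z$. We do not treat actions of general groupoids.

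Several ideas come from elsewhere. Principal bundles for a category are developed in [Mo], and stratified bundles with a structure category in [BF]. Our atlases refine the inductive limit presentations of [D, Theorem 5.2]. For a sheaf-theoretic treatment of the stable invariant, $E$-theory over $X$, see [B2].

**General plan.** In Section 1 we construct atlases of nested finite-dimensional charts, and in Section 2 we use them to study spaces of embeddings. Section 3 defines $P_A$. Section 4 proves that this invariant is complete, and Section 5 determines its range. Sections 6 and 7 treat one-dimensional bases and elementary fibres. Section 8 gives examples. The perturbation lemmas are in Appendix A.

**Preliminaries and conventions.** Throughout, $X$ is compact and metrisable, of covering dimension at most $n$, where $n\ge1$. A locally compact base is handled by adding a point at infinity with zero fibre.

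Fix a finite group $\Gamma$ and a homomorphism $\Gamma\to\mathbb Z_2$. An *algebra* is a C\*-algebra on which $\Gamma$ acts by \*-automorphisms, conjugate-linear for the elements with non-trivial image and linear otherwise. The trivial group gives complex C\*-algebras, and $\mathbb Z_2\times\mathbb Z_2$ gives the Real graded algebras of [M]. Homomorphisms are equivariant and need not be unital. Subalgebras and ideals are closed and invariant. An algebra is *AF* if it is the closure of an increasing sequence of finite-dimensional subalgebras. We write $\mathrm U(B)$ for the group of invariant unitaries in $1+B$, and $E\subset_\delta C$ if every contraction in $E$ lies within $\delta$ of $C$.

A *field* is a separable continuous $C(X)$-algebra $A$ on which $\Gamma$ commutes with multiplication by real functions. We write $A_U=C_0(U)A$ for $U$ open, $A|_K$ for the restriction to a compact set $K$, and $A_x$ for a fibre. The space $\mathrm{Emb}_X(A,B)$ of fibrewise injective $C(X)$-linear homomorphisms has the point-norm topology. By partitions of unity, the distance from a section to a $C(X)$-submodule is the supremum of the fibrewise distances.

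Sheaves of spaces, and their limits and colimits, are understood in the homotopy-coherent sense of [L1]. We use three facts from there.

* **(S1)** A map of sheaves on $X$ which is an equivalence on all stalks is an equivalence [L1, 7.2.3.6, 7.2.1.17].
* **(S2)** Let $Q$ be a contravariant functor from compact subsets of $X$ to spaces. Suppose that $Q(\emptyset)\simeq *$, that $Q(K\cup K')\simeq Q(K)\times^h_{Q(K\cap K')}Q(K')$, and that $Q(K)$ is the homotopy colimit of $Q$ over the compact neighbourhoods of $K$. Then $U\mapsto\operatorname{holim}_{K\subset U}Q(K)$ is a sheaf with stalks $Q(\{x\})$ [L1, 7.3.4.9].
* **(S3)** A coherent diagram of spaces on a simplicial category is equivalent to a strict simplicial functor with values in Kan complexes [L1, 4.2.4.4].

## 1. Fields of AF algebras and their atlases

**Definition 1.1.** A *chart* $(Z,F,\varphi)$ of a field $A$ consists of a set $Z\subset X$, a finite-dimensional algebra $F$, and a continuous family of embeddings $\varphi(x):F\to A_x$, $x\in Z$. A sequence of charts $(Z_i,F_i,\varphi_i)$ is *nested* if
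$$\varphi_i(x)F_i\subset\varphi_j(x)F_j\qquad(i<j,\ x\in Z_i\cap Z_j).$$
A *flag* is a finite nested sequence with compact domains. An *atlas* is a finite or infinite nested sequence with open domains whose images have dense union in every fibre.

**Lemma 1.2.** *Let $K\subset X$ be compact with $\dim K\le d$, where $d\geq 0$. For each $x\in K$ let $W_x$ be a neighbourhood of $x$. There are finitely many pairwise disjoint open sets $V_a\subset X$, each with closure in some $W_{x_a}$, such that $\dim(K\setminus\bigcup V_a)\le d-1$.*

*Proof.* By [HW, Chapter III], $K$ has a finite cover by open sets $O_a$ of $X$ with $\overline O_a\subset W_{x_a}$ and $\dim(K\cap\partial O_a)\le d-1$. Put $V_a=O_a\setminus\bigcup_{b<a}\overline O_b$. The uncovered part of $K$ lies in $\bigcup_a\partial O_a$, and the sum theorem applies. ∎

We shall apply this lemma in *rounds* $0,\dots,n$. Each round deals with the compact set left uncovered by the previous ones, and its neighbourhoods $W_x$ may depend on all previous choices. After round $n$ the $V_a$ cover $K$. We may then choose compact sets $Y_a\subset V_a$ whose interiors cover $K$. The sets $Y_a$ of any one round are disjoint.

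**Lemma 1.3.** *Given $F_1,\dots,F_m$, an integer $N$ and $\varepsilon>0$, there is $\delta>0$ with the following property. Let $(K_i,F_i,\varphi_i)_{i\le m}$ be a flag in a field $A$. For $r\le N$ let $Z_r$ be compact, and let $C_r\subset A|_{Z_r}$ be a subalgebra and a $C(X)$-submodule. Assume that*
$$C_{r,x}\subset C_{s,x}\quad(r<s,\ x\in Z_r\cap Z_s),\qquad \varphi_i(x)F_i\subset_\delta C_{r,x}\quad(x\in K_i\cap Z_r).$$
*Then there is $u\in\mathrm U(A)$ with $\|u-1\|<\varepsilon$ such that conjugating the flag by $u$ turns all these near inclusions into inclusions.*

*Proof.* We treat the pairs $(i,r)$ one at a time, with $i$ decreasing and, for fixed $i$, with $r$ increasing. At step $(i,r)$ put
$$Z=K_i\cap Z_r,\qquad T=\bigcup_{j>i}K_j\cup\bigcup_{s<r}Z_s .$$
The required inclusion already holds on $Z\cap T$. Indeed, $\varphi_iF_i\subset\varphi_jF_j\subset C_r$ on $Z\cap K_j$, and $\varphi_iF_i\subset C_s\subset C_r$ on $Z\cap Z_s$.

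Lemma A.2(b) gives a unitary over $Z$, close to $1$ and equal to $1$ on $Z\cap T$, which moves $\varphi_iF_i$ into $C_r$. Extend it by $1$ on $T$, lift it to $\mathrm U(A)$ with the same bound, and conjugate the whole flag by the lift. The inclusions obtained earlier concern points of $T$, so they are preserved.

A unitary within $\eta$ of $1$ worsens the remaining near inclusions by at most $2\eta$. There are $mN$ steps, so the tolerances can be chosen backwards from the last one. ∎

**Proposition 1.4.** *Every field of AF algebras over $X$ has an atlas.*

*Proof.* Let a flag, a finite set $S$ of contractions in $A$, and $\varepsilon>0$ be given. We shall append finitely many charts so that the result is a flag, the interiors of the new domains cover $X$, and each new chart contains $S$ within $5\varepsilon$ on its domain. Iterating this and passing to interiors produces an atlas.

Call the given flag round $-1$, and put $\varepsilon_{-1}=\varepsilon$. Suppose that the rounds $r<s$ have been chosen. Let $\delta_r$ be the constant of Lemma 1.3 for the algebras of round $r$, for $N=n+1$ and for $\varepsilon_r$. Choose $\varepsilon_s\le\varepsilon$ with $3\varepsilon_s<\delta_r$ for all $r<s$.

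Let $x$ be a point not covered by rounds $0,\dots,s-1$. Choose a finite-dimensional subalgebra of $A_x$ which contains, within $\varepsilon_s/2$, both $S(x)$ and the images of all earlier charts defined at $x$. By Lemma A.2(a) it extends to a chart near $x$. Choose $W_x$ so small that these near inclusions persist within $\varepsilon_s$, and that $W_x$ misses the compact domains of the other earlier charts. Lemma 1.2 gives the charts of round $s$, with domains $\overline V_a$. After round $n$, shrink the new domains to the sets $Y_a$.

For $r=n-1,\dots,0$, use Lemma 1.3 to conjugate round $r$ into the later rounds, which have already been made nested. This is possible because round $s>r$ has been moved by a unitary within $\varepsilon_s$ of $1$, so it still contains round $r$ within $3\varepsilon_s$. Finally apply the lemma to round $-1$, obtaining a unitary $u$. Leave round $-1$ unchanged and conjugate all the new charts by $u^*$. ∎

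## 2. Spaces of embeddings

Let $D$ be a field, let $E=C_0(U)\otimes F$, and let $\iota:D_U\to E$ be an embedding. The *amalgamated sum* $D+_UE$ has fibre $F$ on $U$ and fibre $D_x$ elsewhere. Its sections, for $d\in D$ and $e\in E$, are equal to $\iota_x(d(x))+e(x)$ on $U$ and to $d(x)$ off $U$. Their norm functions are continuous, so this is a field. It contains $E$ as an ideal, and $D\cap E=D_U$.

Two embeddings of $D$ and $E$ into a field which agree on $D_U$ extend uniquely to the sum. To check multiplicativity, write $e=fe'$ with $f\in C_0(U)$ and use $de=(fd)e'$.

Now let $A$ have an atlas $(U_i,F_i,\varphi_i)$. Let $E_i\subset A$ be the image of $C_0(U_i)\otimes F_i$, and put $A^m=E_1+\dots+E_m$. Nestedness gives
$$A^m=A^{m-1}+_{U_m}E_m,\qquad A=\overline{\textstyle\bigcup_m A^m}.$$
The field $A^{m-1}_{U_m}$ has an atlas of length $m-1$, with domains $U_i\cap U_m$.

Put $\gamma_{ji}=\varphi_j^{-1}\varphi_i$ on $U_i\cap U_j$, for $i<j$. An embedding of $A$ into a field $B$ is the same as a sequence of charts $(U_i,F_i,\psi_i)$ of $B$ with $\psi_i=\psi_j\gamma_{ji}$.

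For a finite sequence $\mathbf K$ of compact sets $K_i\subset U_i$, let $R(\mathbf K,B)$ be the space of such compatible charts over the $K_i$, with the uniform topology. Compactly supported sections are dense in each $E_i$. Hence, as topological spaces,
$$\mathrm{Emb}_X(A,B)=\varprojlim R(\mathbf K,B),\tag{1}$$
where $\mathbf K$ runs through an exhausting sequence.

**Lemma 2.1.** *Every path $\psi^t$ in $R(\mathbf K,B)$ has the form $\mathrm{Ad}\,u_t\circ\psi^0$ for a path $u_t$ in $\mathrm U(B)$ with $u_0=1$. Every equivariant map from a $\mathrm U(B)$-space to $R(\mathbf K,B)$ is a Serre fibration.*

*Proof.* We make the path constant by downward induction on $i$. Suppose that $\psi_j^t$ is constant for $j>i$, and put $T=\bigcup_{j>i}K_j$. Then $\psi_i^t$ is constant on $K_i\cap T$. By Lemma A.2(c) it is implemented by a path of unitaries over $K_i$ equal to $1$ on $K_i\cap T$. Extend this path by $1$ on $T$, lift it to $\mathrm U(B)$, and conjugate by its inverse.

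A homotopy $h:I^p\times I\to R(\mathbf K,B)$ defines a path in $R(\mathbf K,C(I^p)\otimes B)$. So $h(s,t)=u(s,t)\cdot h(s,0)$ with $u(s,0)=1$. Any lift $\tilde h(s,0)$ then extends to the lift $u(s,t)\cdot\tilde h(s,0)$. ∎

**Proposition 2.2.** *Let $A$ have an atlas and let $B$ be a field.*

(a) *$\mathrm{Emb}_X(A^m,B)$ is the homotopy pull-back of*
$$\mathrm{Emb}_X(A^{m-1},B)\longrightarrow\mathrm{Emb}_X(A^{m-1}_{U_m},B)\longleftarrow\mathrm{Emb}_X(E_m,B).$$

(b) *$\mathrm{Emb}_X(A,B)\simeq\operatorname{holim}_m\mathrm{Emb}_X(A^m,B)$.*

(c) *Homotopic embeddings $A\to B$ are approximately unitarily equivalent, through unitaries in the identity component of $\mathrm U(B)$.*

*Proof.* By Lemma 2.1, (1) is the limit of a tower of fibrations, hence a homotopy limit. The square in (a) is the limit of the pull-back squares
$$R((K_i)_{i\le m},B)=R((K_i)_{i<m},B)\times_{R((K_i\cap K_m)_{i<m},\,B)}R(K_m,B).$$
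These are homotopy pull-backs, again by Lemma 2.1, and (a) follows.

In (b), both sides are the homotopy limit of the spaces $R((K_i)_{i\le m},B)$ over $m$ and the compact sets. For (c), Lemma 2.1 gives a unitary which makes the two embeddings agree in any prescribed $R(\mathbf K,B)$. ∎

## 3. Construction of $P_A$

Let $\mathcal F$ be the topological category of finite-dimensional algebras, including $0$, and embeddings. We keep one object in each isomorphism class. There are countably many, since a finite group has finitely many conjugacy classes of homomorphisms into a compact Lie group. Write $h(F)=\mathrm{Emb}(-,F)$ for the representable presheaves.

**Definition 3.1.** An *$\mathcal F$-sheaf* is a functor $P$ from $\mathcal F^{\mathrm{op}}$ to sheaves of spaces on $X$. It is

* *reduced* if $P(0)\simeq *$;
* *separable* if each sheaf of sets $\pi_0P(F)$ is covered by countably many local sections;
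* a *principal $\mathcal F$-bundle* if each stalk $P_x$ is a filtered colimit of representables.

Principal bundles are reduced, by (S1). If $\mathcal F$ were a group, the last condition would say that each stalk is a torsor.

For a field $A$, let
$$P_A(F)(U)=\mathrm{Emb}_X(C_0(U)\otimes F,A)$$
be the space of charts over $U$. This is continuously functorial in both $F$ and $A$.

**Proposition 3.2.** *$P_A$ is a separable $\mathcal F$-sheaf with stalks $\mathrm{Emb}(-,A_x)$. The assignment $A\mapsto P_A$ takes closures of increasing unions to colimits. If the fibres of $A$ are AF, then $P_A$ is a principal $\mathcal F$-bundle.*

*Proof.* Fix $F$, and let $Q(K)$ be the space of charts over the compact set $K$. We have $Q(K\cup K')=Q(K)\times_{Q(K\cap K')}Q(K')$, and the restriction maps are fibrations by Lemma 2.1.

Consider a $p$-simplex of $Q(K)$ whose boundary extends to a compact neighbourhood $K'$. It defines a chart of $C(\Delta^p)\otimes A$ over $(\Delta^p\times K)\cup(\partial\Delta^p\times K')$. By Lemma A.2(a) this chart extends to a neighbourhood, which contains $\Delta^p\times K''$ for some neighbourhood $K''$ of $K$. Thus (S2) applies. The sheaf it produces is $P_A(F)$, by (1).

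The spaces $Q(K)$ are separable, and close charts are homotopic by (5) below. So each $Q(K)$ has countably many components. Letting $K$ run through a countable base of compact neighbourhoods shows that $P_A$ is separable.

Suppose that an algebra $B$ is the closure of an increasing union of subalgebras $B_m$. Take a $p$-simplex of $\mathrm{Emb}(F,B)$ with boundary in some $\mathrm{Emb}(F,B_m)$. Apply Lemma A.2(b) in $C(\Delta^p)\otimes B$, with the ideal of functions vanishing on $\partial\Delta^p$. It deforms the simplex, relative to its boundary, into some $\mathrm{Emb}(F,B_{m'})$. Hence
$$\mathrm{Emb}(-,B)\simeq\operatorname{hocolim}_m\mathrm{Emb}(-,B_m).$$
The last two assertions follow from this and (S1). ∎

For a reduced $\mathcal F$-sheaf $P$ and an open set $U$, let $P_U$ be the push-out of $h(0)\leftarrow h(0)\times U\to P\times U$. Its stalks are $P_x$ on $U$ and $h(0)$ elsewhere. Inspection of stalks gives
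$$P_{A_U}\simeq(P_A)_U,\qquad P_{C_0(U)\otimes F}\simeq h(F)_U,\qquad P_{D+_UE}\simeq P_D\sqcup_{P_{D_U}}P_E.\tag{2}$$

## 4. Intermediate isomorphism theorem

**Theorem 4.1.** *Let $A$ and $B$ be fields of AF algebras over $X$.*

(a) *The map $\mathrm{Emb}_X(A,B)\to\mathrm{Map}(P_A,P_B)$ is a weak homotopy equivalence.*

(b) *For every equivalence $P_A\to P_B$ there is an isomorphism of fields $A\to B$ inducing the same map of the sheaves $\pi_0$.*

*Proof.* (a) For $A=C_0(U)\otimes F$, both sides are $P_B(F)(U)$, by (2) and Yoneda's lemma. This includes $A=0$.

For fields with a finite atlas we use induction on its length $m$. The assertion holds for $A^{m-1}$, $A^{m-1}_{U_m}$ and $E_m$. It follows for $A^m$ from Proposition 2.2(a) and the push-out in (2).

In general $A$ has an atlas by Proposition 1.4, and $P_A\simeq\operatorname{colim}P_{A^m}$. Proposition 2.2(b) completes the argument.

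(b) By (a), the equivalence and its inverse come from embeddings $\varphi:A\to B$ and $\psi:B\to A$ whose composites are homotopic to the identities. By Proposition 2.2(c), the composites are approximately unitarily equivalent to the identities.

Elliott's intertwining argument [R, Corollary 2.3.4] now gives an isomorphism $\theta=\lim_k\mathrm{Ad}\,u_k\circ\varphi$. The $u_k$ are products of the unitaries just obtained and their images under $\varphi$, so they lie in the identity component of $\mathrm U(B)$. Hence $\theta$ is equivariant and $C(X)$-linear. Since close embeddings of a finite-dimensional algebra are homotopic, $\theta$ and $\varphi$ agree on $\pi_0$ of each stalk. ∎

We shall recognise equivalences by the following criterion.

**Lemma 4.2.** *A map of principal $\mathcal F$-bundles which is bijective on $\pi_0$ of all stalks is an equivalence.*

*Proof.* Let $f:Q\to Q'$ be the map on a stalk, and let $S$ be a finite CW complex. We first show that $f$ is bijective on free homotopy classes $[S,Q(F)]\to[S,Q'(F)]$.

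A map $S\times h(F)\to Q'$ factors through some $h(F_1)\to Q'$, and the latter lifts to $Q$ up to homotopy. This gives surjectivity.

Two maps $S\times h(F)\to Q$ factor through a common $h(F_1)\to Q$. If they are homotopic in $Q'$, they are already homotopic in $h(F_2)$ for some factorisation $h(F_1)\to h(F_2)\to Q'$. Lift $h(F_2)$ to $Q$. By injectivity on $\pi_0$, the lift restricts on $h(F_1)$ to the original map, up to homotopy. This gives injectivity.

It follows that $f$ is injective on homotopy groups, and surjective up to the action of $\pi_1Q'(F)$. It remains to prove surjectivity on $\pi_1$.

By Lemma A.2(c), a component of $\mathrm{Emb}(F,F')$ is an orbit $G/H$ of the identity component $G$ of $\mathrm U(F')$. Here $H$ is an open subgroup of the unitary group of a finite-dimensional real C\*-algebra, so $\pi_0H$ is abelian. The image of $\pi_1G$ in $\pi_1(G/H)$ is central, with quotient $\pi_0H$. Thus $\pi_1(G/H)$ is nilpotent of class at most two, and so is the filtered colimit $\pi_1Q'(F)$.

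The image of $\pi_1Q(F)$ meets every conjugacy class, so it surjects onto the abelianisation. A subgroup of a nilpotent group with this property is the whole group. ∎

## 5. The main isomorphism

This section is devoted to the proof of the following result.

**Theorem 5.1.** *The functor $A\mapsto P_A$ is an equivalence from the $\infty$-category of fields of AF algebras over $X$ and their embeddings to that of separable principal $\mathcal F$-bundles. It induces a bijection from isomorphism classes of fields to equivalence classes of bundles.*

By Theorem 4.1 only the range remains to be determined. We prove a sharper statement, which will also be needed later.

We use the strict simplicial models of (S3). A *finite complex* is a presheaf on $\mathcal F$ built from finitely many cells $I^p\times h(F)$ attached along $\partial I^p\times h(F)$. Its dimension is the largest $p$ that occurs. Call a presheaf $Q$ *$n$-flat* if every map to $Q$ from a finite complex of dimension at most $n$ factors, up to homotopy, through a representable. Filtered colimits of representables are $n$-flat for all $n$.

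Lifting one cell at a time gives two further criteria. Suppose that $Q'$ is $n$-flat.

* **(F1)** If $Q'\to Q$ has $(n-1)$-connected homotopy fibres, then $Q$ is $n$-flat. Indeed, the complex lifts to $Q'$.
* **(F2)** If $Q\to Q'$ has $n$-connected homotopy fibres, then $Q$ is $n$-flat. Indeed, the mapping cylinder of a factorisation in $Q'$ has relative dimension at most $n+1$, so it lifts to $Q$.

If $Q$ is $n$-flat, the pairs $(F,t)$ with $t\in\pi_0Q(F)$ form a filtered category under homotopy classes of embeddings. This follows by applying the definition to complexes of dimension at most one.

**Proposition 5.2.** *Let $P$ be a reduced separable $\mathcal F$-sheaf with $n$-flat stalks. There are a field $A$ of AF algebras and a map $P_A\to P$ which is bijective on $\pi_0$ of all stalks.*

*Proof.* **Step 1: blocks.** We construct a sequence of *blocks* $b=1,2,\dots$ and a complex $G$ whose cells are labelled by finite sets of blocks. For a set $\sigma$ of blocks, $G_\sigma$ denotes the subcomplex of cells with label contained in $\sigma$. A block $b$ consists of:

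* an algebra $F_b$, a set $J_b$ of earlier blocks, and a map $g_b:G_{J_b}\to h(F_b)$;
* an open set $W_b\subset\bigcap_{i\in J_b}W_i$ and a compact set $Y_b\subset W_b$;
* a map $s_b:\mathrm{Cyl}(g_b)\to P(-)(W_b)$ which agrees on $G_{J_b}$ with the restrictions of the earlier $s_i$.

The block enlarges $G$ by attaching the mapping cylinder $\mathrm{Cyl}(g_b)$. The new cell $h(F_b)$ has label $\{b\}$. If a cell $e$ of $G_{J_b}$ has label $\lambda$, then $e\times I$ has label $\lambda\cup\{b\}$.

Call $\{i_0<\dots<i_p\}$ a *chain* if $i_k\in J_{i_l}$ whenever $k<l$. There is exactly one cell $I^p\times h(F_{i_0})$ for each chain. We require that
$$i<b,\quad Y_i\cap Y_b\ne\emptyset\quad\Longrightarrow\quad i\in J_b.\tag{3}$$
Suppose that $\sigma$ is finite with largest element $b$, and that the $Y_i$, $i\in\sigma$, have a common point. Then
$$G_\sigma=\mathrm{Cyl}\big(g_b|G_{\sigma\setminus\{b\}}\big)\simeq h(F_b).\tag{4}$$

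Let $t_b$ be the section of $\pi_0P(F_b)$ defined by $s_b$. For $i\in J_b$, let $c_{bi}:F_i\to F_b$ be the restriction of $g_b$ to the cell $h(F_i)$. The first block has $F_1=0$ and $W_1=Y_1=X$.

**Step 2: adding blocks.** Suppose that finitely many blocks, called old, satisfy (3). Let $K\subset X$ be compact. We add finitely many new blocks such that (3) persists and the interiors of the new $Y_b$ cover $K$. We use the rounds of Lemma 1.2.

Let $x\in K$ be uncovered at the start of round $r$. Let $\sigma$ be the set of old blocks $i$ with $x\in Y_i$. Let $J(x)$ consist of $\sigma$ and the new blocks $a$ of earlier rounds with $x\in\overline V_a$. The choice of neighbourhoods made below ensures that $\sigma\subset J_a$ for each such $a$, and that the new blocks in a chain belong to distinct rounds.

Consequently $G_{J(x)}$ is obtained from $G_\sigma$ as follows. For each chain $a_1<\dots<a_p$ of new blocks in $J(x)$, in order of increasing $p$, attach
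$$(I^{p-1},\partial I^{p-1})\times h(F_{a_1})\qquad\text{and}\qquad(I^p,\partial I^p)\times G_\sigma .$$
Here $p\le r\le n$, and $G_\sigma$ is equivalent to a representable by (4). So $G_{J(x)}$ is equivalent to a finite complex of dimension at most $n$.

By $n$-flatness, the map $G_{J(x)}\to P_x$ extends over the cylinder of some $g:G_{J(x)}\to h(F)$. The cylinder has finitely many cells, so this extension is defined on a neighbourhood $W_x$, compatibly with the earlier maps. Shrink $W_x$ so that it lies in $W_i$ for all $i\in J(x)$. Shrink it further to miss the sets $Y_i$ of the other old blocks and the sets $\overline V_a$ of the other blocks from earlier rounds.

Lemma 1.2 selects the points $x_b$ and sets $V_b$ of round $r$. We put $J_b=J(x_b)$ and $W_b=W_{x_b}$. After round $n$ we choose the compact sets $Y_b\subset V_b$. Condition (3) holds by the choice of $W_b$ and by disjointness within each round.

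**Step 3: controlling $\pi_0$.** In Step 2 the pair $(F,t)$ through which we factor may be replaced by any pair to which it maps. These pairs form a filtered category. So, shrinking $W_x$ if necessary, one application of Step 2 can accomplish a task of either of the following kinds.

1. Given a section $t$ of $\pi_0P(F')$ near $K$, arrange that each new block has an embedding $e:F'\to F_b$ with $e^*t_b=t$ on $W_b$.
2. Given an old block $i$ and embeddings $e,e':F'\to F_i$ with $e^*t_i=e'^*t_i$ on $K\subset Y_i$, arrange that $c_{bi}e\simeq c_{bi}e'$ for each new block.

By separability, countably many tasks of the first kind account for all germs. For each block, countably many tasks of the second kind account for all coincidences. Indeed, there are countably many homotopy classes of embeddings, and the set on which two sections agree is open, hence $\sigma$-compact. We order the tasks so that each is eventually carried out.

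Put $U_b=\operatorname{int}Y_b$. Let $N$ be the sheaf associated with $U\mapsto G_{\{i\,:\,U\subset U_i\}}$, and define $N^b$ likewise from the first $b$ blocks. The $s_b$ define a map $N\to P$. By (4), $\pi_0N_x$ is the colimit of the $\pi_0h(F_b)$ with $x\in U_b$, along the maps $c_{bi}$. The first tasks make $\pi_0N_x\to\pi_0P_x$ surjective, and the second make it injective.

**Step 4: the field.** We construct increasing fields $A^b$ with finite-dimensional fibres and compatible equivalences $P_{A^b}\simeq N^b$. Start with $A^1=0$.

Put $U=U_b$ and $E=C_0(U)\otimes F_b$. By (4) and (2), $N^b_U\simeq P_E$. Inspection of stalks shows that $N^b$ is the push-out of
$$N^{b-1}\longleftarrow N^{b-1}_U\longrightarrow N^b_U .$$
By Theorem 4.1(a), the right-hand arrow comes from an embedding $A^{b-1}_U\to E$. Set $A^b=A^{b-1}+_UE$. Then (2) extends the previous equivalence to $P_{A^b}\simeq N^b$.

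The inductive limit $A$ of the $A^b$ is a field of AF algebras, and $P_A\simeq N$ by Proposition 3.2. ∎

*Proof of Theorem 5.1.* Let $P$ be a separable principal bundle. Proposition 5.2 gives a map $P_A\to P$, which is an equivalence by Lemma 4.2. The remaining assertions are Theorem 4.1. ∎

**Corollary 5.3.** *Let $A$ and $B$ be fields of AF algebras, and let $Q$ be a reduced $\mathcal F$-sheaf. Suppose that there are maps $P_A\to Q\leftarrow P_B$ whose homotopy fibres on stalks are $n$-connected. Then there is an isomorphism $A\cong B$ compatible with the maps to $\pi_0Q$.*

*Proof.* The sheaf $P=P_A\times_QP_B$ is reduced and separable, and its stalks are $n$-flat by (F2). Take $P_D\to P$ from Proposition 5.2. By Lemma 4.2, both $P_D\to P_A$ and $P_D\to P_B$ are equivalences. Now apply Theorem 4.1(b). ∎

**Remark 5.4.** Let $(Y,\tau)$ be a finite-dimensional compact metrisable Real space. A separable Real graded field of elementary algebras over $(Y,\tau)$ is a field in our sense over $Y/\tau$, with $\Gamma=\mathbb Z_2\times\mathbb Z_2$. Its fibres are AF, since each finite-rank projection lies under an invariant one. The effect of an isomorphism on the spectrum of a fibre can be read from $\pi_0$. Theorems 4.1 and 5.1 therefore classify these fields over $Y$, without the local triviality and Fell hypotheses of [M].

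## 6. The case of a one-dimensional base

From now on $\Gamma$ is trivial, except in the appendix.

A *dimension sheaf* is a sheaf $\mathcal M$ of abelian groups, covered by countably many local sections, together with a subsheaf of sets $\mathcal M^{>0}$ disjoint from zero. We require that each $\mathcal M_x$ be a dimension group with positive cone $\mathcal M_x^{>0}\cup\{0\}$. A field $A$ of AF algebras has a dimension sheaf $\mathcal M_A$, associated with $U\mapsto K_0(A|_{\overline U})$.

Let $P^{\mathcal M}(F)$ be the sheaf of homomorphisms $K_0(F)\to\mathcal M$ which send minimal projections into $\mathcal M^{>0}$. This defines a reduced separable $\mathcal F$-sheaf of sets. If the fibres of $A$ are stable, then $\pi_0P_A=P^{\mathcal M_A}$, by [E].

Conversely, an isomorphism $\pi_0P_A\cong P^{\mathcal M}$ forces the fibres to be stable and identifies $\mathcal M_A$ with $\mathcal M$. Indeed, $\mathcal M_x$ is the ordered $K_0$-group of a stable AF algebra [EHS], and an AF algebra $B$ is determined by $\pi_0\mathrm{Emb}(-,B)$ [E].

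**Theorem 6.1.** *If $\dim X\le1$, then $A\mapsto\mathcal M_A$ is a bijection between isomorphism classes of fields of stable AF algebras and isomorphism classes of dimension sheaves. Every isomorphism of dimension sheaves lifts to the fields. If $\dim X\le2$, every dimension sheaf is realised.*

*Proof.* Let $F=\bigoplus M_{d_i}$. The component of $\mathrm{Emb}(F,M_N)$ with multiplicities $m_i$ is
$$U(N)\Big/\Big(\prod U(m_i)\times U\big(N-\textstyle\sum m_id_i\big)\Big).$$
It is simply connected when $N>\sum m_id_i$. So the components of $\mathrm{Emb}(F,B)$ are simply connected for every stable AF algebra $B$.

Thus $P_A\to P^{\mathcal M_A}$ has $1$-connected fibres on stalks, and Corollary 5.3 with $n=1$ lifts isomorphisms. By (F1) the stalks of $P^{\mathcal M}$ are $2$-flat, and Proposition 5.2 with $n=2$ gives existence. ∎

## 7. Elementary fields

Let $Y$ be a second countable, locally compact Hausdorff space of finite dimension. We work on its one-point compactification $X$, extending fields and abelian sheaves by zero.

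Two separable C\*-algebras with spectrum $Y$ are Morita equivalent over $Y$ exactly when their stabilisations are isomorphic over $Y$ [RW, §5.5]. A field $A$ with fibres $\mathbb K$ is automatically stable, because $P_A\to P_{A\otimes\mathbb K}$ is an equivalence. So Morita classes are the same as isomorphism classes of fields with fibres $\mathbb K$. By Theorem 5.1, they correspond to separable principal bundles with stalks $\mathrm{Emb}(-,\mathbb K)$ on $Y$.

A *multiplicity sheaf* on $Y$ is a dimension sheaf with all stalks isomorphic to $\mathbb Z$. It has no non-trivial order automorphisms. The sheaf $\mathcal M_A$ records the ranks, near $x$, of a projection having rank one at $x$. Fell's condition says exactly that $\mathcal M_A$ is the constant sheaf $\mathbb Z$.

**Theorem 7.1.** *Let $\mathcal M$ be a multiplicity sheaf on $Y$.*

(a) *There is a canonical isomorphism class of fields $T(\mathcal M)$ with fibres $\mathbb K$ and multiplicity sheaf $\mathcal M$.*

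(b) *Every field $A$ with fibres $\mathbb K$ and multiplicity sheaf $\mathcal M$ has an invariant $\delta(A)\in\mathrm{Ext}^3(\mathcal M,\mathcal M)$, with $\delta(T(\mathcal M))=0$.*

(c) *If $\dim Y\le3$, then $\delta$ is a bijection from the isomorphism classes of such fields onto $\mathrm{Ext}^3(\mathcal M,\mathcal M)$. If $\dim Y\le4$, it is surjective.*

Here $\mathrm{Ext}$ is taken in sheaves of abelian groups on $Y$.

*Proof.* (a) The multiplicative monoid $\mathbb N^\times$ of positive integers acts on $\mathcal M^{>0}$. It also acts strictly on $\mathbb K$, by
$$r\cdot e_{kl}=\sum_{0\le i<r}e_{rk+i,\;rl+i}\qquad(k,l\ge0).$$
Form the two-sided bar construction $\mathcal M^{>0}\times^h_{\mathbb N^\times}\mathrm{Emb}(-,\mathbb K)$ on $Y$, and extend it by $h(0)$ at infinity. Each $\mathcal M_x^{>0}$ is a free $\mathbb N^\times$-set on one generator. So the stalks on $Y$ are $\mathrm{Emb}(-,\mathbb K)$, and the sheaf $\pi_0$ is $P^{\mathcal M}$. Let $T(\mathcal M)$ be the field given by Theorem 5.1.

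(b) Connective $K$-theory is a functor $k$ from $\mathcal F$ to finitely generated free $ku$-modules; see [B1]. For a sheaf $L$ of $ku$-modules put
$$\Phi^*L(F)=\mathrm{Map}_{ku}(k(F),L).$$
The functor $\Phi^*$ has a left adjoint $\Phi_!$, and both commute with stalks. The sheaf $k_A=\Phi_!P_A$ has $\pi_0k_A=\mathcal M$, and its stalks on $Y$ are $k(\mathbb K)\simeq ku$.

Call a sheaf $L$ of $ku$-modules an *$\mathcal M$-extension* if $\pi_0L=\mathcal M$, the Bott element gives an isomorphism $\beta:\pi_0L\to\pi_2L$, and the other homotopy sheaves vanish. An example is $L_A=\tau_{\le2}k_A$. An $\mathcal M$-extension is the fibre of its Postnikov invariant
$$\kappa(L):\mathcal M\longrightarrow\mathcal M[3],$$
a map of sheaves of $ku$-modules. Each stalk $L_x$, $x\in Y$, is equivalent to $\tau_{\le2}ku$ compatibly with these identifications. So the stalks of $\kappa(L)$ do not depend on $L$.

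Write $k_0=k_{T(\mathcal M)}$ and $L_0=\tau_{\le2}k_0$. There is a cofibre sequence
$$k_0[2]\xrightarrow{\ \beta\ }k_0\xrightarrow{\ q\ }\mathcal M.$$
Thus $\mathbb Z\otimes_{ku}k_0\simeq\mathcal M$, and $[k_0,\mathcal M[j]]_{ku}=\mathrm{Ext}^j(\mathcal M,\mathcal M)$. We define
$$\delta(L)=\kappa(L)\circ q\in\mathrm{Ext}^3(\mathcal M,\mathcal M),\qquad\delta(A)=\delta(L_A).$$
Since $q$ lifts to $L_0$, we have $\delta(L_0)=0$.

(c) We first show that $\delta$ classifies $\mathcal M$-extensions. The cofibre sequence gives an exact sequence
$$\mathrm{Ext}^2(\mathcal M,\mathcal M)\to\mathrm{End}(\mathcal M)\to[\mathcal M,\mathcal M[3]]_{ku}\xrightarrow{\ q^*\ }\mathrm{Ext}^3(\mathcal M,\mathcal M),$$
in which $f\in\mathrm{End}(\mathcal M)$ is sent to $\pm f\circ\kappa(L_0)$. The same sequence over a point shows that each $\kappa(L_0)_x$, $x\in Y$, has infinite order.

If $\delta(L)=\delta(L')$, then $\kappa(L)-\kappa(L')=f\circ\kappa(L_0)$ for some $f$. The left side vanishes on stalks, so $f=0$. Hence $L\simeq L'$ over $\mathcal M$.

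Conversely, a class $\xi\in\mathrm{Ext}^3(\mathcal M,\mathcal M)$ defines a $ku$-linear map $\mathcal M\to\mathcal M[3]$ which vanishes on stalks. The fibre of $\kappa(L_0)+\xi$ is then an $\mathcal M$-extension with invariant $\xi$.

We now pass from extensions to fields. Let $P^L\subset\Phi^*L$ be the part lying over $P^{\mathcal M}\subset\Phi^*\mathcal M$. It is reduced and separable, with $\pi_0P^L=P^{\mathcal M}$. The unit of the adjunction gives a map $P_A\to P^{L_A}$.

On a stalk this map is bijective on components. Letting $N\to\infty$ in the homogeneous spaces of Section 6, we see that on the component with multiplicities $m_i\ge1$ it has the form
$$\prod_iBU(m_i)\longrightarrow\prod_iK(\mathbb Z,2).$$
It sends a family of embeddings parametrised by $S^2$ to the classes of its multiplicity bundles in $\widetilde K^0(S^2)$. It is therefore an isomorphism on $\pi_2$. As $\pi_1BU(m)=\pi_3BU(m)=0$, its homotopy fibres are $3$-connected.

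Suppose that $\dim Y\le3$ and $\delta(A)=\delta(B)$. Then $P^{L_A}\simeq P^{L_B}$, and Corollary 5.3 with $n=3$ gives $A\cong B$.

Suppose that $\dim Y\le4$, and let $L$ be any $\mathcal M$-extension. By (F1) the stalks of $P^L$ are $4$-flat. Proposition 5.2 gives a map $P_A\to P^L$ which is bijective on $\pi_0$. So $A$ has fibres $\mathbb K$ on $Y$ and multiplicity sheaf $\mathcal M$. The adjoint map $k_A\to L$ is an isomorphism on $\pi_0$, hence also on $\pi_2$. Therefore $L_A\simeq L$ and $\delta(A)=\delta(L)$. ∎

**Remark 7.2.** For $\mathcal M=\mathbb Z$ we have $\mathrm{Ext}^3(\mathcal M,\mathcal M)=H^3(Y,\mathbb Z)$. On compact spaces $\delta$ commutes with pull-back, so it is a fixed integer multiple of the Dixmier–Douady class. Since it is bijective for $Y=S^3$, that integer is $\pm1$.

For polyhedra there is an explicit description in every dimension.

**Corollary 7.3.** *Let $Y$ be a finite simplicial complex. Consider the fields with fibres $\mathbb K$ which satisfy Fell's condition on each open simplex. Their isomorphism classes correspond to equivalence classes of coherent functors from the poset of faces to the one-object category with endomorphism monoid*
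$$\mathrm{Emb}(\mathbb K,\mathbb K)\simeq\coprod_{r\ge1}BU(r).$$

*Proof.* Such a field is locally trivial on each open simplex [DD], so $P_A$ is locally constant there. Conversely, local constancy of $P_A$ implies that of $\mathcal M_A$, which is Fell's condition.

Sheaves that are locally constant on open simplices are equivalent to functors on the poset of faces [L2, A.6.10, A.9.3]. Those with stalks $\mathrm{Emb}(-,\mathbb K)$ are automatically separable. By Theorem 4.1 over a point, the endomorphism space of this stalk is $\mathrm{Emb}(\mathbb K,\mathbb K)$. Now apply Theorem 5.1. ∎

## 8. Example: an isolated failure of Fell's condition

Let $Y$ be the closed ball of dimension $d+1$ and let $U=Y\setminus\{0\}$. For a vector bundle $V$ of rank $r$ on $U\simeq S^d$, put
$$D_V=C_0(U,\mathrm{End}\,V)^+\otimes\mathbb K .$$
Its multiplicity sheaf depends only on $r$ and has the resolution
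$$0\to\mathbb Z_U\xrightarrow{(1,-r)}\mathbb Z\oplus\mathbb Z_U\to\mathcal M\to0 ,$$
where $\mathbb Z_U$ is the constant sheaf on $U$ extended by zero. The sheaf $\mathcal M$ is also an extension of a skyscraper sheaf by $\mathbb Z_U$, so $H^j(Y,\mathcal M)=0$ for $j>0$.

For $d=2$ the resolution gives
$$\mathrm{Ext}^3(\mathcal M,\mathcal M)=H^2(S^2,\mathbb Z)/r=\mathbb Z/r .$$
So the three-dimensional ball, whose Brauer group vanishes, carries exactly $r$ Morita classes with this multiplicity sheaf.

For $d=5$ and $r=2$ we get $\mathrm{Ext}^3(\mathcal M,\mathcal M)=0$. Let $V$ correspond to the non-zero element of $\pi_4U(2)=\mathbb Z/2$. The sheaf $k_{D_V}$ is the push-out of $ku\leftarrow ku_U\to ku_U$, the second map being multiplication by $[V]$. Since $\widetilde K^0(S^5)=0$, the fields $D_V$ and $D_{\mathbb C^2}$ have equivalent $K$-theory sheaves.

Nevertheless they are not isomorphic. Any two projections of rank one at $0$ are equivalent near $0$. So the bundle $\mathrm{End}\,V$ on a small sphere is an invariant of $D_V$. It is non-trivial because $\pi_4U(2)\to\pi_4PU(2)$ is an isomorphism. In higher dimensions, therefore, $P_A$ cannot be replaced by the $K$-theory sheaf.

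## Appendix A. Perturbation of finite-dimensional algebras

The following arguments are classical; the iteration is Johnson's [J]. We include them because we need equivariant and relative forms. The group $\Gamma$ is again arbitrary, $F$ is finite-dimensional, and integrals are taken over the full unitary group of $F^+$.

**Lemma A.1.** *For $\varepsilon>0$ there is $\delta>0$ with the following property. Let $T:F\to C$ be linear, equivariant and \*-preserving, with $\|T\|\le2$. Suppose that its defect $D(a,b)=T(ab)-T(a)T(b)$ has norm less than $\delta$. Then there is a homomorphism $\psi:F\to C$ with $\|\psi-T\|<\varepsilon$ which agrees with $T$ in every quotient where $T$ is multiplicative.*

*Proof.* Extend $T$ unitally to $F^+$ and put $S(a)=\int T(g)D(g^*,a)\,dg$. We have
$$T(g^*)D(a,b)=D(g^*a,b)-D(g^*,ab)+D(g^*,a)T(b).$$
Multiply on the left by $T(g)$, integrate, and use $\int ag\otimes g^*\,dg=\int g\otimes g^*a\,dg$. This gives
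$$T(a)S(b)-S(ab)+S(a)T(b)=D(a,b)+O(\|D\|^2).$$
The same equation holds for $S^\sharp(a)=S(a^*)^*$. Hence $T+\frac12(S+S^\sharp)$ is equivariant and \*-preserving, is $O(\|D\|)$-close to $T$, and has defect $O(\|D\|^2)$. The iteration converges for small $\delta$, and it changes nothing in a quotient where $D=0$. ∎

For close homomorphisms $\varphi,\psi:F\to B$, put
$$z=\int\psi^+(g)\varphi^+(g^*)\,dg,\qquad w=z|z|^{-1}.\tag{5}$$
Then $w\in\mathrm U(B)$ is close to $1$ and $\psi=\mathrm{Ad}\,w\circ\varphi$. It depends continuously on $(\varphi,\psi)$, and it equals $1$ in every quotient where $\varphi=\psi$.

By lifting and averaging logarithms, an invariant unitary close to $1$ lifts from a quotient with the same bound. In the same way, paths of invariant unitaries starting at $1$ lift from quotients.

**Lemma A.2.**

(a) *A chart of a field over a compact set extends to a neighbourhood.*

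(b) *Given $F$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\varphi:F\to B$ be a homomorphism, $C\subset B$ a subalgebra and $J\subset B$ an ideal, with $\varphi(F)\subset_\delta C$ and $\varphi(F)\subset C+J$. Then there is $u\in\mathrm U(J)$ with $\|u-1\|<\varepsilon$ and $u\varphi(F)u^*\subset C$.*

(c) *A path of homomorphisms $\varphi^t:F\to B$ has the form $\mathrm{Ad}\,u_t\circ\varphi^0$ for a path $u_t$ in $\mathrm U(B)$ starting at $1$. One can take $u_t=1$ in every quotient where $\varphi^t$ is constant.*

*Proof.* (a) Lift the chart to a linear map, and average to make it equivariant and \*-preserving. Its defect is small on a small neighbourhood, so Lemma A.1 applies. Injectivity persists nearby because the norm of a projection is a continuous function on the base.

(b) Let $f$ run through a basis of contractions of $F$, and choose $c\in C$ within $2\delta$ of $\varphi(f)$. The class of $\varphi(f)-c$ lies in $(C+J)/J=C/(C\cap J)$, so it lifts to some $c'\in C$ of norm at most $2\delta$. Put $T(f)=c+c'$ and average as in (a).

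Then $T$ is close to $\varphi$ and congruent to it modulo $J$. Lemma A.1 gives a homomorphism $\psi:F\to C$ with the same two properties. Take $u=w$ from (5).

(c) Subdivide the interval and multiply the paths of unitaries given by (5). ∎
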